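\documentclass[10pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Cor}[equation]{Corollary}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lem}[equation]{Lemma}
\numberwithin{equation}{section}

\newcommand{\GL}{\operatorname{GL}}
\newcommand{\GSpin}{\operatorname{GSpin}}
\newcommand{\GSp}{\operatorname{GSp}}
\newcommand{\GSO}{\operatorname{GSO}}
\newcommand{\Res}{\operatorname*{Res}}
\newcommand{\Sig}{\operatorname{Sig}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\aaa}{\mathfrak{a}}
\newcommand{\nh}{\widehat{\mathfrak{n}}}
\newcommand{\MM}{\mathcal{M}}

\title[Symmetric square $L$-function and positivity]{The poles of the
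twisted symmetric square $L$-function of $\GL(r)$ by positivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Takeda's theorem on the poles of the twisted
symmetric square $L$-function $L^S(s,\pi,Sym^2\otimes\chi)$ of a
cuspidal representation $\pi$ of $\GL_r(\A)$. The proof needs no
archimedean compensation factors and applies to the complete
$L$-function. It uses neither metaplectic groups nor endoscopy. The
residues of an intertwining operator are positive, whereas the
functional equation gives opposite signs to the residues at $s$ and
$1-s$. So there is no pole between $0$ and $1$.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section*{\bf Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Fix a number field $F$ with adele ring $\A$, a cuspidal automorphic
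representation $\pi$ of $\GL_r(\A)$ whose central character $\omega$
is unitary, and a unitary Hecke character $\chi$. Let $S$ be any finite
set of places, including the infinite ones, outside which $\pi$ and
$\chi$ are unramified. With $t_v\in\GL_r(\C)$ the Satake parameter of
$\pi_v$, put
\[
L^S(s,\pi,Sym^2\otimes\chi)=\prod_{v\notin S}
\det\bigl(1-\chi_v(\varpi_v)\,Sym^2(t_v)\,q_v^{-s}\bigr)^{-1}.
\]
Inserting Shahidi's local factors at $v\in S$ gives the complete
$L$-function $L(s,\pi,Sym^2\otimes\chi)$.

The main theorem of Takeda's paper \cite{T1} says that
$L^S(s,\pi,Sym^2\otimes\chi)$, multiplied by
$\prod_{v|\infty}L_v(rs-r+1,\chi_v^r\omega_v^2)^{-N_v}$ for suitable
integers $N_v\geq0$, can have poles only at $s=0$ and $s=1$, and only
if $\chi^r\omega^2=1$. We will prove the following stronger statement.

\medskip
\noindent{\bf Theorem \ref{T:main}.} {\it The function
$L(s,\pi,Sym^2\otimes\chi)$ is entire unless
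$\check\pi\cong\pi\otimes\chi|\cdot|^{it}$ for some $t\in\R$. In that
case its only possible poles are simple ones at $s=it$ and $s=1+it$.
The same is true of $L(s,\pi,\wedge^2\otimes\chi)$.}

\medskip
\noindent In particular Takeda's theorem holds with every $N_v=0$:

\medskip
\noindent{\bf Corollary \ref{C:main}.} {\it Assume that
$\chi^r\omega^2$ is not of the form $|\cdot|^{iu}$ with $u\neq0$. Then
$L^S(s,\pi,Sym^2\otimes\chi)$ is holomorphic on
$\C\smallsetminus\{0,1\}$, and it is entire if $\chi^r\omega^2\neq1$.}

\medskip
The assumption is the usual normalization, and an imaginary translation
of $s$ always achieves it. It has to be understood in \cite{T1} as
well, as the example $r=1$, $\pi=1$, $\chi=|\cdot|^{iu}$ shows.

\medskip

The earlier proofs are of two kinds. The first goes back to Shimura and
to Gelbart and Jacquet (\cite{GJ}). It was extended to every $r$ by
Bump and Ginzburg (\cite{BG}) for $\chi=1$, and by Takeda (\cite{T1})
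for every $\chi$. One constructs exceptional representations of the
double cover of $\GL_r$, unfolds a Rankin--Selberg integral, and
locates the poles of a metaplectic Eisenstein series. By a further
study of that series Takeda removed the factors at infinity, for $S$
containing the places above $2$ (\cite{T2}). The second kind is due to
Grbac (\cite{Gr}), who deduced the case $\chi=1$ for the complete
$L$-function from Arthur's endoscopic classification.

Our method stays with the maximal parabolic Eisenstein series that give
the $L$-function its meromorphic continuation. Write $\Lambda(s)$ for
the complete $L$-function. The essential case is
$\check\pi\cong\pi\otimes\chi$, where the constant term of the
Eisenstein series is governed by
\[
c(s)=\Lambda(1-s)/\Lambda(1+s).
\]
The residue of the global intertwining operator computes an $L^2$-norm,
and we deduce that every pole of $c(s)$ with $s>0$ has a
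\emph{positive} residue. We apply this to the symmetric square, the
exterior square and their product $L(s,\pi\times\check\pi)$. A
comparison of signs shows that all three root numbers are $1$ and that
there is no pole with $s>1$. A pole of $\Lambda$ at $s_0\in(0,1)$ would
then be accompanied by one at $1-s_0$ with residue of the opposite sign,
which is impossible.

The one local point to be settled is that the normalized intertwining
operators contribute no minus sign (Lemma \ref{L:sign}). At an
unramified place this is obvious. At the other places it follows from
general facts about reductive groups, with no knowledge of reducibility
points. Apart from the basic theory of Eisenstein series and of
Shahidi's factors, the only global input is the behavior of
$L^S(s,\pi\times\check\pi)$ for $s\geq1$, due to Jacquet and Shalika
(\cite{JS}).

The closest earlier work is that of Lapid and Rallis (\cite{LR}). For
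$\chi=1$ they used the positivity of the residue at the edge of the
critical strip to show that the symmetric and exterior square root
numbers are $1$, taking the holomorphy for $\Re(s)>1$ from the integral
representations. We owe to them this use of positivity, the comparison
of the three root numbers, and the idea of finding the local sign by
deforming to the unitary axis, where an observation of Keys and Shahidi
(\cite{KS}) applies. The treatment of the case
$\check\pi\not\cong\pi\otimes\chi$ is Kim's (\cite{Kim}), and the use
of spin groups for the twist is Shahidi's (\cite{Sh97}). The proof of
Lemma \ref{L:sign} uses Vogan's signature characters (\cite{V84}), as
adapted to $p$-adic groups by Barbasch and Moy (\cite{BM}) and combined
with the trace Paley--Wiener theorem by Ciubotaru (\cite{Ci}; see also
\cite{Ci2}). What we add is the local sign at an arbitrary real point,
and the observation that signs alone locate the poles.

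\bigskip
\begin{center}{\bf Notations}\end{center}

At a finite place $v$, $\varpi_v$ is a uniformizer and $q_v$ is the
size of the residue field. Every reductive group $G$ is split and
pinned, with maximal torus $T$, simple roots $\Delta$, Weyl group $W$,
longest element $w_0$ and standard maximal compact subgroup $K$. We fix
a non-trivial character of $F\backslash\A$. Together with the pinning
it determines the measures on unipotent groups and the meaning of
``generic''.

For a standard Levi subgroup $H$ we put
\[
\aaa_H^*=X^*(H)\otimes\R\subseteq\aaa_T^*,\qquad
W(H)=\{w\in W:w\Delta_H\subseteq\Delta\},\qquad w_H=w_0w_0^H.
\]
``Dominant'' refers to the closed Weyl chamber. Every
$\nu\in\aaa_H^*$ is made dominant by some element of $W(H)$. We use
the Tits representatives of Weyl group elements. Then $w\in W(H)$
carries the pinning of $H$ to that of $wH$, so a Whittaker functional
on a representation $\tau$ of $H$ is also one on its conjugate $w\tau$.

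The twist of $\tau$ by $\nu\in\aaa_H^*\otimes\C$ is $\tau_\nu$, and
$I(\tau_\nu)=I^G(\tau_\nu)$ is its normalized parabolic induction,
realized on a space of functions on $K$ independent of $\nu$. For
unitary $\tau$, integration over $K$ gives an inner product $(\ ,\ )$
on this space, which pairs $I(\tau_\nu)$ invariantly with
$I(\tau_{-\bar\nu})$. At archimedean places, Whittaker functionals are
taken on smooth vectors and Hermitian forms on $K$-finite vectors.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{\bf The normalized intertwining operators}\label{S:operators}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

This section recalls what we need from the Langlands--Shahidi method.

\subsection{\bf The three groups}\label{S:groups}

Let $r\geq2$. We treat three cases together. Each consists of a group
$G$, its Siegel parabolic subgroup $P=MN$ and a representation $\sigma$
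of $M$. The last column is the $L$-function attached to the action of
the dual group $\widehat M$ on the Lie algebra $\nh$ of $\widehat N$.
\[
\begin{array}{c|c|c|c|c|c}
\text{case}&G&\widehat G&M&\sigma&L\text{-function}\\ \hline
+&\GSpin_{2r+1}&\GSp_{2r}&\GL_r\times\GL_1&\pi\boxtimes\chi
 &L(s,\pi,Sym^2\otimes\chi)\\
-&\GSpin_{2r}&\GSO_{2r}&\GL_r\times\GL_1&\pi\boxtimes\chi
 &L(s,\pi,\wedge^2\otimes\chi)\\
\times&\GL_{2r}&\GL_{2r}&\GL_r\times\GL_r
 &\pi\boxtimes(\check\pi\otimes\chi^{-1})&L(s,\pi\times(\pi\otimes\chi))
\end{array}
\]
In the first two cases $(g,z)\in\widehat M$ is the matrix
$\diag(g,z^{-1}\,{}^tg^{-1})$, and it acts on symmetric or alternating
matrices by $X\mapsto z\,gX\,{}^tg$. Let $\eta\in\aaa_M^*$ be the
fundamental weight attached to $P$. It takes the value $1$ on every
coroot occurring in $\nh$.

We call $\sigma$ \emph{self-conjugate} if $w_MM=M$ and
$w_M\sigma\cong\sigma$. Then $w_M\eta=-\eta$ and
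$\check\pi\cong\pi\otimes\chi$. (In the first two cases $w_M$ then acts
on $\widehat M$ by $(g,z)\mapsto(z^{-1}\,{}^tg^{-1},z)$, up to
conjugation.)

For the rest of this section and in the next, all groups are over a
completion of $F$.

\subsection{\bf Tempered inducing data}

Let $\tau$ be an irreducible tempered representation of a standard Levi
subgroup $H$, and suppose that $\Re\nu$ is dominant. Let $H_\nu\supseteq H$
be the Levi subgroup whose roots are orthogonal to $\Re\nu$.
Decomposing the tempered representation $I^{H_\nu}(\tau_{i\Im\nu})$
exhibits $I(\tau_\nu)$ as a direct sum of standard modules. We write
$J(\tau_\nu)$ for the sum of their Langlands quotients.

Now assume that $H$ is conjugate to a Levi subgroup of $M$, and let
$\lambda\neq0$ be a Whittaker functional on $\tau$. The Jacquet
integral of $\lambda$ is a Whittaker functional $\lambda(\tau_\nu)$ on
$I(\tau_\nu)$, entire in $\nu$ and never zero. For each root $\alpha$
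of the connected center of $\widehat H$ in $\widehat G$, let
$L(s,\tau,\alpha)$ be Shahidi's factor for the action of $\widehat H$
on the root space. It has no zeros, it has no poles in $\Re(s)>0$, and
$L(s,\tau,-\alpha)=\overline{L(\bar s,\tau,\alpha)}$. (See \cite{Sh85}
and \cite[\S7]{Sh90}. Since $2\alpha$ is never a root, we are in the
case $m=1$ of \cite[Proposition 7.2]{Sh90}.) Put
\[
\Omega(\tau_\nu)=\prod_{\alpha>0}L(1+\langle\nu,\alpha\rangle,\tau,\alpha)
\cdot\lambda(\tau_\nu).
\]
For $w\in W(H)$ let
\[
R(w,\tau_\nu):I(\tau_\nu)\longrightarrow I((w\tau)_{w\nu})
\]
be the unique meromorphic family of intertwining operators that
preserves $\Omega$. This is Shahidi's normalized operator.

If $wH=H$ and $w\tau\cong\tau$, we always identify $w\tau$ with $\tau$
by the isomorphism that preserves $\lambda$. This isomorphism has
finite order, because the representative of $w$ does. Hence it is
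unitary.

\begin{Prop}\label{P:R}
The operators $R$ have the following properties.
\begin{enumerate}
\item[(a)] $R(w'w,\tau_\nu)=R(w',(w\tau)_{w\nu})\,R(w,\tau_\nu)$ for
$w'\in W(wH)$.
\item[(b)] $R(w,\tau_\nu)^*=R(w^{-1},(w\tau)_{-w\bar\nu})$.
\item[(c)] If $\Re\nu$ is dominant, then $R(w,\tau_\nu)$ is holomorphic
and non-zero at $\nu$. If $-w\Re\nu$ is also dominant, its kernel is
that of $I(\tau_\nu)\to J(\tau_\nu)$.
\end{enumerate}
\end{Prop}
\begin{proof}
Part (a) follows from uniqueness, and (b) is \cite[Proposition
3.1.4]{Sh81}; see also \cite[Theorem 7.9]{Sh90}.

By (a), $R(w,\tau_\nu)$ is a product of rank one operators, one for
each $\alpha>0$ with $w\alpha<0$. Put $z=\langle\nu,\alpha\rangle$. By
\cite[Theorem 3.5]{Sh90}, the operator for $\alpha$ is the standard
intertwining integral times $L(1+z,\tau,\alpha)/L(z,\tau,\alpha)$ and
an exponential in $z$. For $\Re z>0$ this is a non-zero multiple of a
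convergent integral. For $\Re z=0$ it is unitary by (a) and (b), hence
holomorphic.

If $-w\Re\nu$ is dominant, then $w=w_{H_\nu}w'$ with $w'$ in the Weyl
group of $H_\nu$. The operator for $w'$ is induced from an isomorphism.
The operator for $w_{H_\nu}$ is a non-zero multiple of the integral
that defines the Langlands quotient. This gives the kernel. Finally,
each $R(w,\tau_\nu)$ is a partial product of the holomorphic rank one
factors of $R(w_H,\tau_\nu)\neq0$, so it is non-zero.
\end{proof}

\subsection{\bf Unitary inducing data}\label{S:unitary}

Let $\sigma$ be a local component of one of the representations in the
table. It is unitary and generic, and $M$ is a product of general
linear groups. As is well known (see \cite{Kim}, for example), it
follows that $\sigma=I^M(\tau_e)$, where $\tau$ is a generic tempered
representation of some $H\subseteq M$, the parameter $e\in\aaa_H^*$ is
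strictly dominant for $M$, and the exponents that make up $e$ lie in
$(-\frac12,\frac12)$. Shahidi's factor is by definition
\begin{equation}\label{E:local_L}
L(s,\sigma)=\prod_{\alpha\text{ in }\nh}
L(s+\langle e,\alpha\rangle,\tau,\alpha).
\end{equation}
It is the usual factor if $\sigma$ is unramified. It has no zeros, it
has no poles in $\Re(s)\geq1$, and
$L(s,\check\sigma)=\overline{L(\bar s,\sigma)}$.

We have $I(\sigma_{s\eta})=I(\tau_{e+s\eta})$, and we put
\[
R(s)=R(w_M,\tau_{e+s\eta}).
\]
Only roots in $\nh$ contribute rank one factors, so $R(s)$ is
meromorphic in $s$. Jacquet integrals can be computed in stages.
Therefore $R(s)$ is the multiple of the standard intertwining operator
on $I(\sigma_{s\eta})$ determined by
\begin{equation}\label{E:R(s)}
L(1-s,\check\sigma)\,\lambda(w_M(\sigma_{s\eta}))\circ R(s)
=L(1+s,\sigma)\,\lambda(\sigma_{s\eta}).
\end{equation}
If all the data are unramified, the Casselman--Shalika formula
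(\cite{CS}) shows that $R(s)$ preserves the normalized spherical
vectors. If $\sigma$ is self-conjugate, we identify $w_M\sigma$ with
$\sigma$ as above, so that $R(s)$ maps $I(\sigma_{s\eta})$ to
$I(\sigma_{-s\eta})$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{\bf The sign of the local intertwining operator}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The Hermitian forms defined by the operators $R$ may be indefinite. We
show that they are never negative semi-definite, which is all that the
global argument needs.

\subsection{\bf Dominant parameters}

The following lemma and its proof apply to $M$ as well as to $G$.

\begin{Lem}\label{L:sign}
Let $H$ and $\tau$ be as in Proposition \ref{P:R}, and let
$\nu\in\aaa_H^*$ be real and dominant. Let $w\in W(H)$ satisfy
$w^2=1$, $wH=H$, $w\tau\cong\tau$ and $w\nu=-\nu$. Then
$(R(w,\tau_\nu)f,f)>0$ for some $f$.
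\end{Lem}
\begin{proof}
By Proposition \ref{P:R},
\[
B_t(f,f')=(R(w,\tau_{t\nu})f,f'),\qquad 0\leq t\leq1,
\]
is an analytic family of invariant Hermitian forms on the
representations $I(\tau_{t\nu})$, and
$I(\tau_{t\nu})/\rad B_t=J(\tau_{t\nu})$. The operator $R(w,\tau)$ is a
unitary involution. Let $I(\tau)=I^+\oplus I^-$ be its eigenspace
decomposition, so that $\pm B_0$ is positive definite on $I^\pm$. The
involution preserves the non-zero functional $\Omega(\tau)$. Hence $I^+$
has a generic constituent.

\medskip
\noindent{\bf Archimedean case:}

Write $\tau$ as a summand of $I^H(\delta)$ with $\delta$ in the
discrete series. We use Vogan's theorem on lowest $K$-types
(\cite[\S\S6.5--6.6]{V81}): the lowest $K$-types of $I(\delta)$ have
multiplicity one, every irreducible summand of $I(\delta)$ contains one
of them, and all of them occur in $J(\delta_{\nu'})$ when $\nu'$ is
dominant.

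Choose such a $K$-type in $I^+$. On it $B_t$ is a real multiple of the
inner product. The multiple is continuous in $t$, never zero, and equal
to $1$ at $t=0$. So it is positive at $t=1$.

\medskip
\noindent{\bf Non-archimedean case:}

We construct a linear combination of types which does the work of the
lowest $K$-type. Fix a $W$-invariant Euclidean norm on $\aaa_T^*$. For
an irreducible representation $V$ of $G$ or of a Levi subgroup, let
$\|V\|$ be the norm of the real central exponent of its supercuspidal
support. If $V=J(\tau'_{\nu'})$ in the Langlands classification, with
$\nu'$ real, call $\|\tau'\|$ the \emph{height} of $V$. Then
$\|V\|^2=\|\tau'\|^2+|\nu'|^2$. The other constituents of the standard
module have the same supercuspidal support and a shorter Langlands
exponent (\cite[XI.2.13]{BW}). So for tempered $\tau'$ and dominant
$\nu'$,
\begin{equation}\label{E:height}
\text{all constituents of }\ker\bigl(I(\tau'_{\nu'})\to
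J(\tau'_{\nu'})\bigr)\text{ have height}>\|\tau'\|.
\end{equation}
Let $\mathfrak s$ be the Bernstein component of $I(\tau)$. Only
finitely many heights occur in $\mathfrak s$ (\cite[Proposition
3.1]{BDK}), so we may argue by descending induction on the height. Call
a representation of finite length in $\mathfrak s$ \emph{high} if all
its constituents have height $>\|\tau\|$.

\medskip
\noindent\underline{Step 1: a linear form.}
The standard modules are a basis of the Grothendieck group. Define a
linear form $\Phi$ on this basis by
\[
\Phi(I(\tau'_{\nu'}))=
\begin{cases}
1&\text{if $I(\tau'_{\nu'})$ lies in $\mathfrak s$, $\tau'$ is generic
and $\|\tau'\|=\|\tau\|$},\\
0&\text{otherwise.}
\end{cases}
\]
The same formula then holds for every irreducible tempered $\tau'$ and
every complex $\nu'$. Indeed, we can conjugate $\Re\nu'$ into the
dominant chamber without changing the class of $I(\tau'_{\nu'})$. It
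then splits into standard modules of height $\|\tau'\|$. By Rodier's
heredity theorem (see \cite[\S1]{CS}), exactly one of these has a
generic tempered datum if $\tau'$ is generic, and none has otherwise.

By \eqref{E:height} and descending induction, $\Phi$ vanishes on high
representations. Hence
\begin{equation}\label{E:Phi}
\Phi(J(\tau_\nu))=1,\qquad\Phi(I^+)=1,\qquad\Phi(I^-)=0.
\end{equation}

\medskip
\noindent\underline{Step 2: $\Phi$ is a combination of multiplicities.}
We claim that there are finitely many $c_i\in\C$ and irreducible
representations $\mu_i$ of compact open subgroups $K_i$ such that
\begin{equation}\label{E:types}
\Phi(V)=\sum_ic_i\dim V[\mu_i],
\end{equation}
where $V[\mu_i]$ is the isotypic subspace. This is a known consequence
of the trace Paley--Wiener theorem (compare \cite{Dat} and
\cite[\S3]{Ci}), and we recall the argument.

Let $\rho$ be an irreducible representation of a standard Levi subgroup
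$H'$, possibly $G$. Expanding $\rho$ in standard modules, we see from
Step 1 that $\Phi(I(\rho_{\nu'}))$ is independent of $\nu'$. By
\cite{BDK}, a linear form that is supported on one Bernstein component
and is regular on all such families is the trace of some
$\varphi\in C_c^\infty(G)$.

Let $H'^1$ be the common kernel of the unramified characters of $H'$.
The traces of the constant term of $\varphi$ on $H'$ are invariant
under unramified twists. So its part supported outside $H'^1$ has trace
zero in every $\rho$, and therefore has vanishing orbital integrals
(\cite[Theorem 0]{Ka}). A regular semisimple element that lies in no
compact subgroup is conjugate to an elliptic element of some $H'$ lying
outside $H'^1$. By descent, the orbital integrals of $\varphi$ vanish
at all such elements.

By the Weyl integration formula we may now replace $\varphi$ by its
restriction to the set of compact elements. This set is open and
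closed, and it is the union of the compact open subgroups. So $\varphi$
is a finite sum of functions supported on compact open subgroups.
Averaging each under conjugation by its subgroup and expanding in
characters gives \eqref{E:types}.

\medskip
\noindent\underline{Step 3: signatures.}
For an invariant Hermitian form $B$ on a representation $V$ of finite
length, put
\[
\Sig(B)=\sum_ic_i\,(p_i-n_i),
\]
where $p_i$ and $n_i$ are the positive and negative indices of $B$ on
$V[\mu_i]$. We use three formal properties (\cite[\S3]{V84},
\cite[\S2]{Ci}).
\begin{enumerate}
\item[(i)] If $\pm B$ is positive semi-definite, then
$\Sig(B)=\pm\Phi(V/\rad B)$.
\item[(ii)] $\Sig(B)$ is a sum of terms $\Sig(B')$, where the $B'$ are
non-degenerate invariant forms on irreducible constituents of $V$.
\item[(iii)] Let $B'_t$ be an analytic family of invariant Hermitian
forms on $I(\tau'_{t\nu'})$. For each $t_0$ there are invariant
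Hermitian forms $C_j$ on subquotients of $\rad B'_{t_0}$ such that, for
$t$ near $t_0$,
\[
\Sig(B'_t)=\Sig(B'_{t_0})+\sum_{j\geq1}\operatorname{sgn}(t-t_0)^j\Sig(C_j).
\]
\end{enumerate}
Property (i) follows from \eqref{E:types}. For (ii), divide by the
radical and take an irreducible subrepresentation $V_1$. Either $V_1$
splits off orthogonally, or it is isotropic and $V$ can be replaced by
$V_1^\perp/V_1$. In (iii) the $C_j$ are the forms on the layers of the
Jantzen filtration. The formula applies to each $K_i$ because, by
Mackey's decomposition, the restriction of $I(\tau'_{t\nu'})$ to $K_i$
can be trivialized analytically in $t$.

We claim that $\Sig$ vanishes for every invariant Hermitian form on a
high representation. By (ii) it is enough to treat a non-degenerate
form $B'$ on an irreducible high representation $V=J(\tau'_{\nu'})$,
and we may assume the claim for all greater heights. If $V$ is
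tempered, then $B'$ is definite and $\Sig(B')=\pm\Phi(V)=0$.

If $V$ is not tempered, the long intertwining integral extends $B'$ to
an analytic family of invariant Hermitian forms $B'_t$ on
$I(\tau'_{t\nu'})$ for $t>0$, where $B'_1$ induces $B'$ and
$I(\tau'_{t\nu'})/\rad B'_t=J(\tau'_{t\nu'})$ (\cite[\S5]{BM},
\cite[\S2.3]{Ci}). The integral is meromorphic in $t$, so after
multiplication by a power of $t$ the family is analytic at $t=0$ as
well. By (iii), \eqref{E:height} and the induction hypothesis,
$\Sig(B'_t)$ is constant on $(0,1]$. By (iii) at $t_0=0$ and (ii), this
constant is a sum of signatures of constituents of $I(\tau')$. These
constituents are tempered and high, so the constant is $0$. The claim
follows.

Now return to the family $B_t$. Its radicals are high by
\eqref{E:height}, so (iii) shows that $\Sig(B_t)$ is constant on
$[0,1]$. By \eqref{E:Phi},
\[
\Sig(B_1)=\Sig(B_0)=\Phi(I^+)-\Phi(I^-)=1.
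\]
If $B_1$ were negative semi-definite, (i) would give
$\Sig(B_1)=-\Phi(J(\tau_\nu))=-1$.
\end{proof}

\subsection{\bf The operator $R(s)$}

Let $\sigma=I^M(\tau_e)$ be as in Section \ref{S:unitary}. The argument
for part (a) below is that of Zhang (\cite{Zh}).

\begin{Prop}\label{P:local}
Suppose that $R(s)$ is holomorphic at $s_0\in\C$.
\begin{enumerate}
\item[(a)] $R(s_0)\neq0$.
\item[(b)] If $\sigma$ is self-conjugate and $s_0$ is real, then
$(R(s_0)f,f)>0$ for some $f$.
\end{enumerate}
\end{Prop}
\begin{proof}
Put $\nu=\nu(s)=e+s\eta$, and choose $u\in W(H)$ with $u\Re\nu(s_0)$
dominant. By Proposition \ref{P:R}, both
\[
U(s)=R(u^{-1},(u\tau)_{u\nu})\quad\text{and}\quad
R(s)U(s)=R(w_Mu^{-1},(u\tau)_{u\nu})
\]
are holomorphic and non-zero at $s_0$. This proves (a).

For (b), let $x=w_0^Mw_0^H$. We use the uniqueness of the Langlands
data of $\sigma$ twice. Since $\sigma$ is unitary, $x$ fixes $H$ and
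$\tau$ and sends $e$ to $-e$. Since $\sigma$ is self-conjugate, $w_M$
fixes $H$, $\tau$ and $e$. It follows that $x$ and $w_M$ commute and
have square $1$. So $w=xw_M$ has square $1$, fixes $H$ and $\tau$, and
sends $\nu$ to $-\nu$.

The operator $R^M(x,\tau_e)$ for the group $M$ defines an invariant
Hermitian form on the irreducible unitary representation $\sigma$. This
form is definite, and Lemma \ref{L:sign} for $M$ shows that it is
positive. We may take it as the inner product of $\sigma$. Now
$R(w,\tau_\nu)=R(x,\tau_{e-s\eta})R(s)$, and the first factor is
induced from $R^M(x,\tau_e)$. Hence
\[
(R(s)f,f')_\sigma=(R(w,\tau_\nu)f,f')_\tau,
\]
where the subscript shows which inner product is being induced. For
real $s$ near $s_0$, Proposition \ref{P:R} gives
\[
U(s)^*\,R(w,\tau_\nu)\,U(s)=R(uwu^{-1},(u\tau)_{u\nu}).
\]
At $s=s_0$, Lemma \ref{L:sign} provides a vector $f_1$ on which the form
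defined by the right hand side is positive. Take $f=U(s_0)f_1$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{\bf The residues of the global intertwining operator}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $\sigma$ be the cuspidal representation of $M(\A)$ in any of the
three cases. In this section we assume that $\omega$ and $\chi$ are
trivial on $\R_{>0}$, embedded diagonally at the archimedean places.
Put $\Lambda(s,\sigma)=\prod_vL(s,\sigma_v)$. By \cite[Theorem
7.7]{Sh90} this function is meromorphic and satisfies
\begin{equation}\label{E:FE}
\Lambda(s,\sigma)=\epsilon\,b^{1/2-s}\Lambda(1-s,\check\sigma)
\end{equation}
for some $\epsilon\in\C^\times$ and $b>0$. Define
\begin{equation}\label{E:c}
c(s)=\frac{\Lambda(1-s,\check\sigma)}{\Lambda(1+s,\sigma)}
=\frac{b^{s-1/2}\,\Lambda(s,\sigma)}{\epsilon\,\Lambda(1+s,\sigma)}.
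\end{equation}

\begin{Prop}\label{P:global}
If $c(s)$ has a pole at $s_0$ with $\Re(s_0)>0$, then $\sigma$ is
self-conjugate, $s_0$ is real, the pole is simple, and its residue is
positive.
\end{Prop}
\begin{proof}
Let $E(f,s)$ be the Eisenstein series of $f\in I(\sigma_{s\eta})$, and
let $\MM(s)$ be the global intertwining operator for $w_M$, so that
$E(f,s)=E(\MM(s)f,-s)$. We use Langlands' theorem for cuspidal data on
a maximal parabolic subgroup (\cite[IV.1.11 and IV.3]{MW}). It says
that $\MM(s)$ has no pole in $\Re(s)>0$ unless $\sigma$ is
self-conjugate, and that in this case the poles there are real and
simple. At such a pole
\begin{equation}\label{E:positive}
\bigl(\Res_{s=s_0}\MM(s)f,\,f\bigr)\geq0,
\end{equation}
because by the Maass--Selberg relation the left hand side is a positive
multiple of the squared $L^2$-norm of $\Res_{s=s_0}E(f,s)$. (Compare
\cite[\S2]{LR}.)

We first check that
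\begin{equation}\label{E:factorization}
\MM(s)=c(s)\bigotimes_vR_v(s).
\end{equation}
For $\Re(s)$ large, $\MM(s)$ is the product of the local standard
operators, so this holds with some meromorphic scalar in place of
$c(s)$. Factor the Whittaker functional on the cusp forms in $\sigma$
as $\otimes_v\lambda_v$. For $f=\otimes_vf_v$, the Whittaker
coefficient of $E(f,s)$ is the product of the Jacquet integrals
(\cite{Sh81}), that is,
\[
\Lambda(1+s,\sigma)^{-1}\prod_v
L(1+s,\sigma_v)\,\lambda_v(\sigma_{v,s\eta})(f_v),
\]
where almost all factors in the product are $1$. Take Whittaker
coefficients in $E(f,s)=E(\MM(s)f,-s)$ and use \eqref{E:R(s)}. This
shows that the scalar is $c(s)$.

If $\sigma$ is self-conjugate, then $\sigma$ and $w_M\sigma$ are the
same space of cusp forms by multiplicity one. This identification is
the one used in \eqref{E:positive}. It preserves the Whittaker
functional, so it is the tensor product of our local identifications.

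Now let $s_0$ be a pole of $c(s)$ with $\Re(s_0)>0$. Take $f_v$ to be
the normalized spherical vector outside a large finite set of places.
At the other places, Proposition \ref{P:local}(a) allows us to choose
$f_v$ so that $R_v(s)f_v$ does not vanish at $s_0$, and so that it has
a pole there if $R_v(s)$ has one. By \eqref{E:factorization},
$\MM(s)f$ has a pole at $s_0$. Hence $\sigma$ is self-conjugate and
$s_0$ is real. Since this pole is simple, the pole of $c(s)$ is simple
and these $R_v(s)$ are holomorphic at $s_0$.

Choose the same $f_v$ again, this time by Proposition \ref{P:local}(b).
Then \eqref{E:positive} reads
\[
\Res_{s=s_0}c(s)\cdot\prod_v(R_v(s_0)f_v,f_v)\geq0,
\]
and every factor in the product is positive.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{\bf The poles of $L(s,\pi,Sym^2\otimes\chi)$}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

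\begin{Thm}\label{T:main}
Let $\pi$ be a cuspidal automorphic representation of $\GL_r(\A)$ whose
central character $\omega$ is unitary, and let $\chi$ be a unitary
Hecke character. The function $L(s,\pi,Sym^2\otimes\chi)$ is entire
unless $\check\pi\cong\pi\otimes\chi|\cdot|^{it}$ for some $t\in\R$. In
that case its only possible poles are simple ones at $s=it$ and
$s=1+it$. The same is true of $L(s,\pi,\wedge^2\otimes\chi)$.
\end{Thm}
\begin{proof}
For $r=1$ this is Hecke's theorem, so let $r\geq2$. Twisting $\pi$ by
$|\det|^{it_1}$ and $\chi$ by $|\cdot|^{it_2}$ replaces $s$ by
$s+i(2t_1+t_2)$. So we may assume that $\omega$ and $\chi$ are trivial
on $\R_{>0}$, and then only $t=0$ can occur.

Write $\Lambda^+,\Lambda^-,\Lambda^\times$ for $\Lambda(s,\sigma)$ in
the three cases, and $\epsilon^+,\epsilon^-,\epsilon^\times$ for the
constants in \eqref{E:FE}. By Lemma \ref{L:product},
\begin{equation}\label{E:product}
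\Lambda^\times(s)=\Lambda^+(s)\Lambda^-(s).
\end{equation}
Put $a_{v,n}=\tr t_v^n$. Jacquet and Shalika (\cite[I, Theorem 5.3, and
II, Proposition 3.6]{JS}) proved that
\[
\log L^S(s,\pi\times\check\pi)=\sum_{v\notin S}\sum_{n\geq1}
\frac{|a_{v,n}|^2}{n\,q_v^{ns}}
\]
converges for $s>1$, and that $L^S(s,\pi\times\check\pi)$ has a pole at
$s=1$. The corresponding coefficients for $\Lambda^\pm$ are
$\frac12\chi_v(\varpi_v)^n(a_{v,n}^2\pm a_{v,2n})$. For real $y$ we have
\[
2|a_{v,2n}|\,q_v^{-ny}\leq|a_{v,2n}|^2\,q_v^{-2n(2y/3)}+q_v^{-n(2y/3)}.
\]
So the Euler products $\Lambda^\pm(s)$ converge absolutely, and have no
zeros or poles, in $\Re(s)>3/2$.

\medskip
\noindent\underline{Step 1: reduction to real poles.}
By \eqref{E:c},
\[
\Lambda(s,\sigma)=\epsilon\,b^{1/2-s}\,c(s)\,\Lambda(s+1,\sigma).
\]
We apply Proposition \ref{P:global} and move to the left one unit at a
time. This shows that $\Lambda^\pm$ has only real poles in $\Re(s)>0$,
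and has none there unless $\check\pi\cong\pi\otimes\chi$. If
$\check\pi\not\cong\pi\otimes\chi$, the same holds for the pair
$(\check\pi,\chi^{-1})$, and $\Lambda^\pm$ is entire by \eqref{E:FE}.

From now on let $\check\pi\cong\pi\otimes\chi$. In each of the three
cases $\check\sigma$ is then the twist of $\sigma$ by a character of
$G(\A)$, namely the one attached to $\chi$ by the scalar matrices in
$\widehat G$. Such a twist does not change the local factors. So
$L(s,\sigma_v)=L(s,\check\sigma_v)$ is real on the real axis. It is
positive for large $s$, hence on $[1,\infty)$. Therefore:
\begin{itemize}
\item The three functions are real on $\R$ and satisfy
$\Lambda(s)=\epsilon\,b^{1/2-s}\Lambda(1-s)$. So $\epsilon=\pm1$, and
$\epsilon^\times=\epsilon^+\epsilon^-$ by \eqref{E:product}.
\item $\Lambda^\pm$ is finite and positive on $(3/2,\infty)$.
\item $\Lambda^\times(s)=L(s,\pi\times\check\pi)$ is finite and
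positive on $(1,\infty)$, and has a pole at $s=1$.
\end{itemize}
For each of the three functions $\Lambda$, Proposition \ref{P:global}
and \eqref{E:c} give the following rule.
\begin{equation}\label{E:rule}
\begin{gathered}
\text{If $s_0>0$ is a pole of $\Lambda$ and $0<\Lambda(1+s_0)<\infty$,}\\
\text{then the pole is simple and its residue has the sign of $\epsilon$.}
\end{gathered}
\end{equation}

\medskip
\noindent\underline{Step 2: the root numbers are $1$.}
The rule for $\Lambda^\times$ at $s_0=1$ gives $\epsilon^\times=1$. So
$\epsilon^+=\epsilon^-$. Let $Z$ be the set of points of $[1,\infty)$
at which $\Lambda^+$ or $\Lambda^-$ has a pole. It is finite, it
contains $1$ by \eqref{E:product}, and the rule applies at each of its
points.

On $(1,\infty)\smallsetminus Z$ the functions $\Lambda^+$ and
$\Lambda^-$ are finite and their product is positive. So they are
non-zero there and \emph{have the same sign}. To the right of $\max Z$
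this sign is positive. Hence a function that has a pole at $\max Z$
has a positive residue there, and the rule gives
$\epsilon^+=\epsilon^-=1$.

\medskip
\noindent\underline{Step 3: there is no pole with $s>1$.}
By the rule and Step 2, the common sign of $\Lambda^+$ and $\Lambda^-$
is positive just to the right of every point of $Z$, and negative just
to the left of every point of $Z\smallsetminus\{1\}$. But the sign is
constant between consecutive points of $Z$. Hence $Z=\{1\}$, and
$\Lambda^\pm$ is finite and positive on $(1,\infty)$.

\medskip
\noindent\underline{Step 4: there is no pole with $0<s<1$.}
The rule now applies to every $s_0>0$. So every such pole of
$\Lambda^\pm$ is simple and has a positive residue. If $s_0\in(0,1)$
were a pole, then $1-s_0\in(0,1)$ would be one too, and the functional
equation with $\epsilon^\pm=1$ would give
\[
\Res_{s=s_0}\Lambda^\pm(s)=-\,b^{1/2-s_0}\Res_{s=1-s_0}\Lambda^\pm(s).
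\]
This is a contradiction.

Thus the only possible pole of $\Lambda^\pm$ in $\Re(s)>0$ is a simple
one at $s=1$. By the functional equation, the only possible pole in
$\Re(s)<1$ is a simple one at $s=0$.
\end{proof}

\begin{Cor}\label{C:main}
Assume that $\chi^r\omega^2$ is not of the form $|\cdot|^{iu}$ with
$u\neq0$. Then $L^S(s,\pi,Sym^2\otimes\chi)$ is holomorphic on
$\C\smallsetminus\{0,1\}$, and it is entire if $\chi^r\omega^2\neq1$.
\end{Cor}
\begin{proof}
The local factors have no zeros, so every pole of the partial
$L$-function is a pole of the complete one. If there is a pole, then
$\check\pi\cong\pi\otimes\chi|\cdot|^{it}$ and the pole is at $it$ or
$1+it$. Comparing central characters gives
$\chi^r\omega^2=|\cdot|^{-irt}$. Hence $t=0$ and $\chi^r\omega^2=1$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\appendix
\section{\bf The product of the local factors}
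%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The identity \eqref{E:product} is known, since Shahidi's factors agree
with the Artin factors (\cite{He}). It does not need the local
Langlands correspondence, and we recall the direct argument, which is
Shahidi's (see \cite[\S8]{Sh92} for $\chi=1$). Superscripts refer to
the three cases of Section \ref{S:groups}.

\begin{Lem}\label{L:product}
At every place $v$ we have
$L(s,\sigma_v^\times)=L(s,\sigma_v^+)L(s,\sigma_v^-)$.
\end{Lem}
\begin{proof}
At an archimedean place the $L$- and $\gamma$-factors are those of
Artin (\cite{Sh85}), and the identity is clear for both.

Let $v$ be finite. For an irreducible generic representation $\rho$ of
$\GL_n(F_v)$, let
\[
g(s,\rho)=\gamma^\times(s)/\gamma^+(s)\gamma^-(s)
\]
be the quotient of Shahidi's $\gamma$-factors for the pair
$(\rho,\chi_v)$, with $\gamma^-=1$ if $n=1$. We claim that $g$ is
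constant in $s$. This is clear for $n=1$. Suppose that $\rho$ is a
constituent of the representation induced from
$\rho_1\boxtimes\rho_2$. By multiplicativity (\cite[Theorem
3.5]{Sh90}), $g(s,\rho)$ is a constant multiple of
$g(s,\rho_1)g(s,\rho_2)$, because the cross term
$\gamma(s,\rho_1\times(\rho_2\otimes\chi_v))$ occurs twice in the
numerator and twice in the denominator. This proves the claim for
constituents of principal series, and reduces it in general to unitary
supercuspidal $\rho$.

Such a $\rho$ is a local component of a cuspidal representation, over
some number field, that is unramified at all other finite places
(\cite[Proposition 5.1]{Sh90}). Extend $\chi_v$ to a Hecke character of
that field. The three global functional equations show that the product
of the functions $g$ over a large finite set of places is $1$. All the
other factors are constant, so $g(s,\rho)$ is constant too.

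For tempered $\rho$, each $L(s)^{-1}$ is the polynomial in $q_v^{-s}$
with constant term $1$ that has the same zeros as the corresponding
$\gamma(s)$. These zeros lie in $\Re(s)\leq0$ and the poles of the
$\gamma$-factors lie in $\Re(s)\geq1$. So there is no cancellation in
$\gamma^+\gamma^-$, and the identity follows for tempered $\rho$. The
general case follows from \eqref{E:local_L}, where the cross terms
match as before.
\end{proof}

\end{document}
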